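\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\wH}{w_{\mathrm H}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[A parity proof of MacWilliams' extension theorem]
{A parity proof of MacWilliams' extension theorem for Artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artinian ring; Code equivalence; Maximal submodule}

\begin{abstract}
By a theorem of Schneider and Zumbr\"agel, the left MacWilliams rings among the
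left Artinian rings are the left pseudo-injective ones whose finitary left socle
embeds into the semisimple quotient. We give a short proof that needs only
textbook facts on Artinian rings and modules of finite length. Characters,
Pontryagin duality and Haar integration are replaced by a parity argument, which
shows that the coordinate kernels of a minimal counterexample include all of its
maximal submodules as well as its radical.
\end{abstract}

\maketitle

\section*{Introduction}

The socle of a Frobenius ring is isomorphic, as a module, to its semisimple
quotient. For finite rings this property has a meaning in coding theory.
MacWilliams~\cite{macwilliams} showed that a linear Hamming isometry between
codes over a finite field is always given by permuting and rescaling the
coordinates, and Wood~\cite{wood1,wood2} proved that the same holds over a finite
ring exactly when the ring is Frobenius.

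Iovanov~\cite{iovanov1} determined the Artin algebras with this extension
property, and Schneider and Zumbr\"agel~\cite[Thm.~4.7]{sz} then settled the case
of an arbitrary left Artinian ring~$R$. Their criterion is that~$R$ be left
pseudo-injective and that the sum of its finite minimal left ideals embed into
$R/\!\rad R$. To prove sufficiency they construct a suitable character, express
the Hamming weight as a Haar integral over the Pontryagin dual, and apply Bohr
approximation and a theorem on finite covers of groups. For necessity they invoke
Wood's counterexamples over matrix modules. The rings in question have since been
shown to be quasi-Frobenius~\cite{iovanov2,guil-srivastava}.

The purpose of this note is to prove the criterion of Schneider and Zumbr\"agel,
Theorem~\ref{theorem:main} below, in full and without any of these results. The
difficulty is to show that two homomorphisms $M \to R^n$ with the same Hamming
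weights have the same coordinate kernels. We observe that, in a minimal
counterexample, the parity of the length of a kernel determines to which of the
two maps it belongs. This forces all maximal submodules of~$M$, and their
intersection, to be kernels. The hypothesis on the socle then makes~$M$ cyclic,
and the two maps assign different weights to a generator. Finite and infinite
rings are treated together.

The closest earlier work in method is that of Dyshko~\cite{dyshko} on finite
alphabets, from which we take the formulation in terms of kernels and the
inclusion--exclusion construction in Proposition~\ref{prop:necessity}. He proves
sufficiency by the Fourier transform. However, in computing the least length of a
non-extendable isometry over a finite matrix ring, he examines a minimal
counterexample and obtains the alternating pattern of its kernels from
$q$-binomial identities~\cite[Prop.~2]{dyshko}; see~\cite[Sec.~5]{xu-kan-han} for
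this extremal problem in finite lattices. For finite Frobenius rings, a proof of
the extension theorem without characters was given by Greferath and
Schmidt~\cite{greferath-schmidt}, using homogeneous weights and M\"obius
inversion. Our contribution is the parity argument of Lemma~\ref{lemma:parity},
which needs no enumeration and thus applies to infinite modules, and its use in
Proposition~\ref{prop:kernels}.

\section{Finitary socles and pseudo-injectivity}\label{section:socles}

This section fixes the terminology and draws one consequence from each of the two
conditions in the criterion. Throughout, $R$ is a unital left Artinian ring,
$S \defeq R/\!\rad R$ is its semisimple quotient, and all modules, including~$R$
and~$S$, are left $R$-modules. For a module~$M$, we write $\soc M$ for the sum of
its simple submodules and $\rad M$ for the intersection of its maximal
submodules.

We rely on two classical theorems, see~\cite[Secs.~3, 4]{lam}. By the
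Hopkins--Levitzki theorem, every finitely generated module~$M$ has finite
composition length~$\ell(M)$. By the Artin--Wedderburn theorem,
$S \cong \prod_{i=1}^m \mathrm M_{\mu_i}(D_i)$ for division rings~$D_i$ and
integers $\mu_i \ge 1$; the column spaces $T_i \defeq D_i^{\mu_i}$ represent the
isomorphism classes of simple modules, and $S \cong \bigoplus_i T_i^{\mu_i}$ as a
module. As~$D_i$ acts on~$T_i$ from the right, an infinite simple module has
infinitely many endomorphisms. Moreover, a semisimple module
$A \cong \bigoplus_i T_i^{\nu_i}$ is annihilated by $\rad R$, so it is cyclic
precisely when it is a quotient of~$S$. Hence
\begin{equation}\label{eq:cyclic}
  A \text{ is cyclic}
  \quad\Longleftrightarrow\quad \nu_i \le \mu_i \text{ for all } i
  \quad\Longleftrightarrow\quad A \text{ embeds into } S .
\end{equation}

\begin{definition}
The \emph{finitary left socle} $\soc^*({}_R R)$ is the sum of those minimal left
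ideals of~$R$ that are finite sets. The ring~$R$ is \emph{left pseudo-injective}
if every injective homomorphism from a left ideal into~$R$ extends to an
endomorphism of the module~$R$.
\end{definition}

The condition on the finitary socle gives a test for cyclicity.

\begin{lem}\label{lemma:cyclic}
Suppose that $\soc^*({}_R R)$ embeds into~$S$. Let~$M$ be a module of finite
length with only finitely many maximal submodules. If $M/\!\rad M$ embeds
into~$R$, then~$M$ is cyclic.
\end{lem}

\begin{proof}
The module $M/\!\rad M$ embeds into the finite direct sum of the simple
modules~$M/P$, with~$P$ maximal. So it is semisimple, say
$M/\!\rad M \cong \bigoplus_i T_i^{\nu_i}$. If~$T_i$ is finite, then
$T_i^{\nu_i}$ embeds into $\soc^*({}_R R)$ and hence into~$S$, so
$\nu_i \le \mu_i$. If~$T_i$ is infinite, then the graphs of its endomorphisms are
infinitely many maximal submodules of $T_i \oplus T_i$. In this case~$M$ cannot
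map onto $T_i \oplus T_i$, so $\nu_i \le 1 \le \mu_i$. By~\eqref{eq:cyclic}, some
coset $x + \rad M$ generates $M/\!\rad M$. Then~$x$ lies in no maximal submodule,
whence $M = Rx$.
\end{proof}

Pseudo-injectivity takes care of a single coordinate. The next lemma is known,
see Dinh and L\'opez-Permouth~\cite[Prop.~3.2]{dinh-lopez} for the finite case
and~\cite[Lem.~1.6]{sz} in general. We include the socle argument familiar from
the finite case (cf.~\cite{wood3}).

\begin{lem}\label{lemma:unit}
Suppose that~$R$ is left pseudo-injective, and let~$I$ be a left ideal. Every
injective homomorphism $f \colon I \to R$ is right multiplication by a unit.
\end{lem}

\begin{proof}
Write $\soc R = \soc I \oplus B = \soc f(I) \oplus B'$. Since
$\soc I \cong \soc f(I)$, comparing multiplicities of simple modules gives
$B \cong B'$. The semisimple modules $I \cap B$ and $f(I) \cap B'$ lie in
$\soc I$ and $\soc f(I)$, respectively, so both are zero. Thus~$f$ extends to an
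isomorphism $I \oplus B \to f(I) \oplus B'$, and this in turn extends to an
endomorphism~$g$ of~$R$. As~$g$ is injective on $\soc R \subseteq I \oplus B$,
its kernel has no simple submodule and is therefore zero. Because $\ell(R)$ is
finite, $g$ is an automorphism, that is, right multiplication by a unit.
\end{proof}

\section{Maximal submodules and parity}\label{section:parity}

We now consider two sets of submodules that no maximal submodule can tell apart.
An example to keep in mind is the plane $M = \mathbb F_2^2$, with $\{0, M\}$ as
one set and the three lines as the other.

\begin{lem}\label{lemma:parity}
Let~$M$ be a module of finite length, and let $\cK$ and $\cL$ be disjoint
non-empty sets of submodules of~$M$ such that
\[
  \{ K \cap P \mid K \in \cK \} = \{ L \cap P \mid L \in \cL \}
\]
for every maximal submodule~$P$ of~$M$. Then $\cK \cup \cL$ contains~$M$ and
every intersection of finitely many maximal submodules of~$M$.
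\end{lem}

\begin{proof}
Call $\cK$ and $\cL$ the two \emph{sides}, and their elements \emph{members}.
Given a member~$K$ and a maximal submodule~$P$, there is a member~$K'$ on the
opposite side with $K' \cap P = K \cap P$. Both $K/(K \cap P)$ and
$K'/(K \cap P)$ embed into the simple module~$M/P$, so
\begin{equation}\label{eq:step}
  \text{each of $K$ and $K'$ either equals $K \cap P$ or has length
  $\ell(K \cap P) + 1$.}
\end{equation}

If $K \ne M$, we may choose $P \supseteq K$. Then $K' \ne K = K \cap P$, and
\eqref{eq:step} gives $\ell(K') = \ell(K) + 1$. Repeating this step, we pass from
any member~$K$ to~$M$ with exactly $\ell(M) - \ell(K)$ changes of side. Hence~$M$
is a member, and~$K$ is on the same side as~$M$ if and only if
$\ell(M) - \ell(K)$ is even. In particular, members on opposite sides have
different lengths.

Now let~$K$ be any member and~$P$ any maximal submodule. As
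$\ell(K) \ne \ell(K')$, one of~$K$ and~$K'$ equals $K \cap P$,
by~\eqref{eq:step}. So $K \cap P$ is a member. Starting from~$M$ and intersecting
with one maximal submodule at a time, we obtain the assertion.
\end{proof}

The lemma may be viewed as a counting-free relative of Rota's theorem that the
M\"obius function of a finite geometric lattice is nonzero and alternates in
sign~\cite{rota}.

\section{The extension theorem for the Hamming weight}\label{section:extension}

We turn to codes. The \emph{Hamming weight} $\wH(x)$ of $x \in R^n$ is the number
of its nonzero coordinates. A \emph{monomial transformation} of~$R^n$ is a map
$x \mapsto (x_{\sigma 1} u_1, \dots, x_{\sigma n} u_n)$, where~$\sigma$ is a
permutation of $\{1, \dots, n\}$ and $u_1, \dots, u_n$ are units of~$R$.

\begin{definition}
The ring~$R$ is \emph{left MacWilliams} if, for all $n \ge 1$ and all submodules
$M$ of~$R^n$, every homomorphism $M \to R^n$ that preserves the Hamming weight is
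the restriction of a monomial transformation.
\end{definition}

For a homomorphism $\phi \colon M \to R^n$, let
$\phi_1, \dots, \phi_n \colon M \to R$ denote its coordinates. The following is
the main step.

\begin{prop}\label{prop:kernels}
Suppose that $\soc^*({}_R R)$ embeds into~$S$. Let~$M$ be a module of finite
length, let $n \ge 0$, and let $\phi, \psi \colon M \to R^n$ be homomorphisms
with $\wH \circ \phi = \wH \circ \psi$. Then the lists
$(\ker \phi_1, \dots, \ker \phi_n)$ and $(\ker \psi_1, \dots, \ker \psi_n)$ agree
up to order.
\end{prop}

\begin{proof}
Take a counterexample with $\ell(M) + n$ minimal, so that $n \ge 1$, and put
\[
  \cK \defeq \{ \ker \phi_1, \dots, \ker \phi_n \}, \qquad
  \cL \defeq \{ \ker \psi_1, \dots, \ker \psi_n \} .
\]
These sets are disjoint: if $\ker \phi_i = \ker \psi_j$, then deleting~$\phi_i$
and~$\psi_j$ leaves a smaller counterexample. By minimality, the proposition
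holds for the restrictions of~$\phi$ and~$\psi$ to any maximal submodule~$P$,
whose coordinates have the kernels $P \cap \ker \phi_i$ and $P \cap \ker \psi_i$.
Thus Lemma~\ref{lemma:parity} applies.

All maximal submodules of~$M$ therefore lie in the finite set $\cK \cup \cL$. So
there are only finitely many, and their intersection $\rad M$ lies in
$\cK \cup \cL$ too. This makes $\rad M$ the kernel of a homomorphism $M \to R$,
and Lemma~\ref{lemma:cyclic} shows that $M = Rx$ for some~$x$.

Finally, $M$ itself belongs to exactly one of $\cK$ and $\cL$. A homomorphism
vanishes at~$x$ if and only if its kernel is~$M$. Hence exactly one of $\phi(x)$
and $\psi(x)$ has a zero coordinate, which contradicts
$\wH(\phi(x)) = \wH(\psi(x))$.
\end{proof}

For the converse we apply inclusion--exclusion, as in~\cite[Lem.~2]{dyshko},
directly to the finitary socle.

\begin{prop}\label{prop:necessity}
If~$R$ is left MacWilliams, then $\soc^*({}_R R)$ embeds into~$S$.
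\end{prop}

\begin{proof}
The semisimple module $A \defeq \soc^*({}_R R)$ has finite length and is a sum of
finite modules, so it is finite. Assume that it does not embed into~$S$.
By~\eqref{eq:cyclic} it is not cyclic, so it is a union of proper submodules
$P_1, \dots, P_r$, for instance its cyclic ones. For
$J \subseteq \{1, \dots, r\}$ put $P_J \defeq \bigcap_{j \in J} P_j$, where
$P_\emptyset \defeq A$. Expanding the identity
$\prod_{j=1}^r (1 - \ind_{P_j}) = 0$ of indicator functions on~$A$ gives
\begin{equation}\label{eq:sieve}
  \sum_{|J| \text{ even}} \ind_{P_J} = \sum_{|J| \text{ odd}} \ind_{P_J} ,
\end{equation}
with $n \defeq 2^{r-1}$ terms on each side. As~$A$ is semisimple, there are
projections $\pi_J \colon A \to A \subseteq R$ with $\ker \pi_J = P_J$. Define
$\phi, \psi \colon A \to R^n$ by
\[
  \phi \defeq (\pi_J)_{|J| \text{ even}}, \qquad
  \psi \defeq (\pi_J)_{|J| \text{ odd}} .
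\]
The two sides of~\eqref{eq:sieve} count the zero coordinates of~$\phi$
and~$\psi$, so $\wH \circ \phi = \wH \circ \psi$. In particular
$\ker \phi = \ker \psi$, and $\phi(x) \mapsto \psi(x)$ is a well-defined weight
preserving isomorphism $\phi(A) \to \psi(A)$. Now $\pi_J = 0$ if and only if
$J = \emptyset$. So some coordinate vanishes identically on~$\phi(A)$, while none
does on~$\psi(A)$. No monomial transformation can then map $\phi(A)$
onto~$\psi(A)$, a contradiction.
\end{proof}

It remains to put the pieces together.

\begin{thm}[Schneider and Zumbr\"agel]\label{theorem:main}
For a left Artinian ring~$R$, the following are equivalent:
\begin{enumerate}
  \item[$(1)$] $R$ is left MacWilliams,
  \item[$(2)$] $R$ is left pseudo-injective and $\soc^*({}_R R)$ embeds into
  ${}_R(R/\!\rad R)$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1) \Longrightarrow (2)$. An injective homomorphism from a left ideal into~$R$
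preserves the Hamming weight, so the case $n = 1$ of the MacWilliams property
gives pseudo-injectivity. The embedding exists by
Proposition~\ref{prop:necessity}.

$(2) \Longrightarrow (1)$. Let~$M$ be a submodule of~$R^n$, so that $\ell(M)$ is
finite. Let $\phi \colon M \to R^n$ be the inclusion and $\psi \colon M \to R^n$
a weight preserving homomorphism. Proposition~\ref{prop:kernels} provides a
permutation~$\sigma$ with $\ker \psi_i = \ker \phi_{\sigma i}$ for all~$i$. Thus
$x_{\sigma i} \mapsto \psi_i(x)$, for $x \in M$, is a well-defined injective
homomorphism from the left ideal $\phi_{\sigma i}(M)$ into~$R$. By
Lemma~\ref{lemma:unit} it is right multiplication by a unit~$u_i$. Therefore
$\psi(x) = (x_{\sigma 1} u_1, \dots, x_{\sigma n} u_n)$ for all $x \in M$.
\end{proof}

We close by noting that the alphabet~${}_R R$ has entered only as a module of
finite length. The proofs remain valid for any alphabet~$V$ of finite length
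over~$R$, with automorphisms of~$V$ in place of units: $V$ has the extension
property if and only if it is pseudo-injective and the sum of its finite simple
submodules is cyclic. For finite~$R$ this is Wood's criterion for module
alphabets~\cite{wood3}.

\end{document}
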